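\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\pd}{\partial}
\newcommand{\rank}{\operatorname{rank}}

\title{The General Solution of the Complex Monge--Amp\`ere Equation
at degenerate points, in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An implicit formula is found which gives every analytic solution of the
homogeneous complex Monge--Amp\`ere equation, in any dimension and near any
point, including points where the rank of the Hessian drops. The formula of
Fairlie and Leznov is a special case. Conditions are given under which that
case suffices, and it is shown to be incomplete in every dimension $n\ge3$.
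\end{abstract}

\section{Introduction}

In $n$ complex dimensions the homogeneous Monge--Amp\`ere equation reads
\begin{equation}\label{MA}
\det M=0,\qquad
M=\Big(\frac{\pd^2\phi}{\pd x_i\,\pd y_j}\Big)_{i,j=1}^n .
\end{equation}
We take $\phi(x,y)$ holomorphic near the origin of $\C^n\times\C^n$. A
real-analytic solution of $(dd^cu)^n=0$ is $u(z)=\phi(z,\bar z)$. Fairlie and
Leznov \cite{FL2,FL} showed that the value of
\begin{equation}\label{two}
W=\Theta(\psi;x)+\bar\Theta(\psi;y),\qquad \psi\in\C^{n-1},
\end{equation}
at a nondegenerate critical point in $\psi$ solves (\ref{MA}), for arbitrary
independent functions $\Theta,\bar\Theta$. They left open which solutions arise
in this way, and set aside degenerate solutions, those of shock wave type.

Where $M$ has constant rank the question is settled by known methods. The
kernel of $M$ defines the foliation of Bedford and Kalka \cite{BK}; see
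\cite{YY} for recent work on $C^2$ solutions and \cite{Se} for the symplectic
point of view. The canonical relation generated by $\phi$ then factors through a
symplectic reduction \cite[\S21.2]{Ho}, which leads to (\ref{two}). We claim
nothing new at such points. Where the rank drops, Kalka and Patrizio \cite{KP}
extended the foliation for real-analytic exhaustions. In general, however, the
foliation is singular (compare \cite{Ri}), and we know of no earlier general
solution at these points in arbitrary dimension.

Our purpose is to give one. It has three terms:
\begin{equation}\label{three}
W=\Theta(\xi;x)-\Phi(\eta,\xi)+\bar\Theta(\eta;y),\qquad
\xi,\eta\in\C^r,\quad r<n .
\end{equation}
Theorem 1 shows that the critical values of (\ref{three}) are solutions, and
that they give every solution on a full neighbourhood of every point. Theorem 2
gives conditions under which (\ref{two}) is enough at a degenerate point.
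Theorem 3 exhibits, for each $n\ge3$, a plurisubharmonic solution which
(\ref{two}) does not give, even with a degenerate or many-valued critical point.

We use the following terms for both formulae. All functions are holomorphic
germs at the origin. For a function $W(w;x,y)$ with parameters $w$, put
$$E=\{(w,x,y):\ W_w=0,\ W=\phi\}.$$
A \emph{branch} is an irreducible analytic germ $C\subset E$ at the origin on
which the map $(x,y)$ has generic rank $2n$. We say that $W$ \emph{represents}
$\phi$ if there is a branch. Differentiating $W=\phi$ along it gives
\begin{equation}\label{grad}
\phi_x=W_x,\qquad \phi_y=W_y\qquad\hbox{on }C .
\end{equation}
A branch is \emph{single-valued} if it is the graph of a holomorphic map
$w(x,y)$. Finitely many functions $W$ \emph{cover} $\phi$ if, for each
$\varepsilon>0$, the projections of their sets $E\cap\{|w|<\varepsilon\}$
together contain a neighbourhood of $x=y=0$.

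In (\ref{two}) we may move linear and quadratic terms in $\psi$ between the two
summands, so that $\bar\Theta_\psi(0)=0$ and $\bar\Theta_{\psi\psi}(0)$ is
invertible. A Legendre transformation of $\bar\Theta$ then turns (\ref{two})
into the case $\Phi=\eta\cdot\xi$ of (\ref{three}).

\section{First order relations}

By the \emph{rank} $r$ of $\phi$ we mean the generic rank of $M$. Rank zero
gives $\phi=f(x)+g(y)$, so we assume $1\le r<n$ and put $m=n-r$. Consider the
closed form
$$\omega=\sum\phi_{x_iy_j}\,dx_i\wedge dy_j=d(\phi_y\cdot dy)=-d(\phi_x\cdot dx).$$
The matrix of $r\times r$ minors of $M$ has rank one, and the ring $\OO$ of
germs has unique factorisation. Therefore
\begin{equation}\label{hab}
\omega^r=h\,a\wedge b ,
\end{equation}
where $h\in\OO$, $a$ is an $r$-form in the $dx_i$, $b$ is an $r$-form in the
$dy_j$, and each of $a,b$ vanishes only in codimension at least two.

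Where $\rank M=r$ we have $\ker\omega=K_X\oplus K_Y$. Here $K_X$ and $K_Y$ are
the left and right kernels of $M$, tangent to the $x$ and $y$ spaces. They
extend as subbundles to the sets $a\ne0$ and $b\ne0$ respectively. We call
$\phi$ \emph{regularly foliated} at a point if $a\neq0$ and $b\neq0$ there.
Every solution is regularly foliated outside codimension two, in particular at
generic points of the hypersurface $h=0$.

Let $\phi$ be holomorphic near $\overline B\times\overline B$, where $B$ is a
ball about $0$, and let $\rank M(x,y)=r$. The \emph{leaves} through $(x,y)$ are
the connected components $F\ni x$ and $F'\ni y$ of the $m$-dimensional manifolds
\begin{gather*}
\{\eta\in B:\ \rank M(\eta,y)=r,\ \phi_y(\eta,y)=\phi_y(x,y)\},\\
\{\xi\in B:\ \rank M(x,\xi)=r,\ \phi_x(x,\xi)=\phi_x(x,y)\}.
\end{gather*}
Their closures in $B$ are irreducible components of level sets of
$\phi_y(\cdot,y)$ and $\phi_x(x,\cdot)$.

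\begin{proposition}\label{par}
For all $\eta\in\overline F$ and $\xi\in\overline{F'}$,
\begin{gather}
\phi_y(\eta,\xi)=\phi_y(x,\xi),\qquad \phi_x(\eta,\xi)=\phi_x(\eta,y),\label{p1}\\
\phi(x,y)=\phi(x,\xi)-\phi(\eta,\xi)+\phi(\eta,y).\label{p2}
\end{gather}
\end{proposition}

\begin{proof}
Since $\omega$ is closed, $K_X\oplus K_Y$ is integrable near $(x,y)$. The
integral manifold through $(x,y)$ has dimension $2m$, and its projections to the
two factors have constant rank $m$. Locally it is therefore the product of its
images, which are $F$ and $F'$. On this product the directions of $F$ lie in
$K_X$, so $\phi_y$ does not depend on $\eta$. Likewise $\phi_x$ does not depend
on $\xi$. This proves (\ref{p1}) near $(x,y)$. It follows that
$\phi(x,\xi)-\phi(\eta,\xi)$ does not depend on $\xi$, which is (\ref{p2}). The
identities extend to the connected manifold $F\times F'$ by analytic
continuation, and to its closure by continuity.
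\end{proof}

Relation (\ref{p2}) says that the polarised form of Calabi's diastasis
\cite{Ca} vanishes along the leaves. To turn it into a formula we must cut all
the leaves near the origin by fixed subspaces. At a singular point of the
foliation there is no transversal, and we use the following substitute. The
compactness theorem of Bishop, on which it rests, is a familiar tool for
singular foliations; see \cite{MV}.

\begin{proposition}\label{cut}
There is a number $N$ such that a generic $N$-tuple of $r$-dimensional linear
subspaces of $\C^n$ has the following property. For every $\varepsilon>0$, if
$(x,y)$ is close enough to $0$ and $\rank M(x,y)=r$, then $\overline F$ meets
one of the subspaces at a point of norm less than $\varepsilon$. The same holds
for $\overline{F'}$.
\end{proposition}

\begin{proof}
The facts on analytic sets used here are in \cite{Ch}. By Wirtinger's formula,
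the volume of $F$ is the sum, over the coordinate projections
$\pi:\C^n\to\C^m$, of the integrals $\int\#(F\cap\pi^{-1}(c))\,dc$. For almost
all $c$ the points counted are isolated points of
$$\{\eta\in B:\ \phi_y(\eta,y)=p,\ \pi(\eta)=c\},\qquad p=\phi_y(x,y).$$
These sets are fibres of a linear projection of one bounded semianalytic set.
By Gabrielov's theorem \cite{Ga} their numbers of connected components are
bounded independently of $(y,p,c)$. So all leaves have volume at most some $V_0$.

By Lelong's inequality there is $d$ such that an analytic subset of $B$ of pure
dimension $m$ and volume at most $V_0$ has multiplicity at most $d$ at $0$. Its
tangent cone then has degree at most $d$. The $r$-planes meeting this cone
outside $0$ are the zeros of its Chow form, a nonzero form of degree at most $d$
on the Grassmannian. For large $N$, no such form vanishes on all members of a
generic $N$-tuple. Fix such a tuple.

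Suppose the assertion fails for some $\varepsilon$ along a sequence
$(x_\nu,y_\nu)\to0$. By Bishop's theorem a subsequence of the sets
$\overline F_\nu$ converges to an analytic set $A\ni0$ of pure dimension $m$ and
volume at most $V_0$. Some plane $X'$ of the tuple meets the tangent cone of $A$
only at $0$, so $0$ is isolated in $A\cap X'$. Choose a product $U'\times U''$
of balls about $0$, of diameter less than $\varepsilon$, with $U'\subset X'$ and
$A\cap(\pd U'\times\overline{U''})=\emptyset$. For large $\nu$ the set
$\overline F_\nu\cap(U'\times U'')$ contains $x_\nu$ and projects properly to
$U''$. It has dimension $m$, so the projection is onto. Hence it meets $X'$, a
contradiction.
\end{proof}

\section{The general solution for arbitrary $n$}

For $r$-dimensional linear subspaces $X',Y'\subset\C^n$ put
\begin{equation}\label{W}
W=\phi(x,\xi)-\phi(\eta,\xi)+\phi(\eta,y),\qquad \eta\in X',\ \xi\in Y'.
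\end{equation}
This has the form (\ref{three}). It involves only two functions of $n+r$
arguments, the restrictions of $\phi$ to $\C^n\times Y'$ and $X'\times\C^n$.

\begin{theorem}
{\rm (a)} If a function of the form (\ref{three}) represents $\phi$, then $\phi$
has rank at most $r$, and so solves (\ref{MA}).

{\rm (b)} Conversely, every germ $\phi$ of rank $r<n$ is covered by finitely
many functions (\ref{W}). Each of them represents $\phi$, and $\phi$ is the only
germ of rank at most $r$ with the two restrictions occurring in it.

{\rm (c)} If $\phi$ is regularly foliated at $0$, one function (\ref{W})
suffices, and it has a single-valued branch.
\end{theorem}

\begin{proof}
(a) By (\ref{grad}), $\phi_x=\Theta_x(\xi;x)$ on the branch. So the map
$(x,\phi_x)$, of rank $n+\rank M$, factors there through $(x,\xi)\in\C^{n+r}$.

(b) By Proposition \ref{par},
\begin{equation}\label{inE}
\eta\in\overline F\cap X',\quad \xi\in\overline{F'}\cap Y'
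\quad\Longrightarrow\quad W_\xi=W_\eta=0,\quad W=\phi(x,y).
\end{equation}
Let $\Phi=\phi|_{X'\times Y'}$, and call the pair $(X',Y')$ good if
$\det\Phi_{\eta\xi}\not\equiv0$. This is a Zariski open condition. To see that
it can be met, note that the field $\sum x_i\pd_{x_i}$ does not lie in $K_X$
identically, since otherwise $\phi_y$ would not depend on $x$. The same is true
in $y$. At a generic point $(x,y)$ we can therefore choose $X'\ni x$ and
$Y'\ni y$ complementary to $K_X$ and $K_Y$, and this pair is good.

Take two generic tuples as in Proposition \ref{cut}, so that all pairs formed
from them are good. By (\ref{inE}), every point of rank $r$ close enough to $0$
lies under a point of one of the sets $E$ with $|(\xi,\eta)|\le\varepsilon/2$.
The other points near $0$ are limits of these, and the sets $E$ are closed.
So $\phi$ is covered.

For a good pair there are points $(\eta_0,\xi_0)\in X'\times Y'$ arbitrarily
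close to $0$ with $\det\Phi_{\eta\xi}\ne0$. There the leaves are transversal to
$X'$ and $Y'$, so (\ref{inE}) applies to all $(x,y)$ near $(\eta_0,\xi_0)$.
Thus every neighbourhood of $0$ in $E$ has a projection with interior points.
By Sard's theorem one of the finitely many components of the germ $E$ is a
branch. Moreover, at $x=\eta=\eta_0$, $y=\xi=\xi_0$ we have
$W_{\xi\xi}=W_{\eta\eta}=0$ and $W_{\eta\xi}=-\Phi_{\eta\xi}$. The critical
point is thus locally unique. So $W$ determines $\phi$ on an open set, and hence
everywhere.

(c) The extended bundles $K_X,K_Y$ are integrable by continuity. Choose $X',Y'$
complementary to $K_X(0),K_Y(0)$. The integral manifolds through $(x,y)$ meet
$X'\times\{y\}$ and $\{x\}\times Y'$ at points $\eta(x,y)$ and $\xi(x,y)$ which
depend holomorphically on $(x,y)$. The conclusion of (\ref{inE}) holds for them
where $\rank M=r$, and so everywhere.
\end{proof}

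In case (c) we can also say exactly which data occur. Write $x=(x',x'')$ and
$y=(y',y'')$, with $X'=\{x''=0\}$ and $Y'=\{y''=0\}$.

\begin{proposition}\label{data}
Suppose $\Theta(\xi;\eta,0)=\bar\Theta(\eta;\xi,0)=\Phi(\eta,\xi)$ and
$\det\Phi_{\eta\xi}\not\equiv0$. Then $\Theta,\bar\Theta$ are the restrictions
of a regularly foliated solution of rank $r$, with $K_X(0),K_Y(0)$ complementary
to $X',Y'$, if and only if the matrices
$$c=\Theta_{x''\xi}\,\Theta_{x'\xi}^{-1},\qquad
\bar c=\bar\Theta_{y''\eta}\,\bar\Theta_{y'\eta}^{-1}$$
are holomorphic. In particular there is no condition if
$\det\Phi_{\eta\xi}(0)\ne0$.
\end{proposition}

\begin{proof}
For such a solution the rows $x''$ of $M$ are holomorphic combinations of the
rows $x'$, and similarly for the columns. This gives necessity.

Conversely, the fields $\pd_{x''}-c\,\pd_{x'}$ annihilate $\Theta_\xi$. Their
commutators are combinations of the $\pd_{x'}$ which annihilate $\Theta_\xi$, so
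they vanish. Let $\hat\eta(\xi;x)$ be the first integrals of these fields which
equal $x'$ at $x''=0$. Then $\Theta_\xi(\xi;x)=\Phi_\xi(\hat\eta,\xi)$. Define
$\hat\xi(\eta;y)$ in the same way. Since $\hat\eta_\xi(0)=\hat\xi_\eta(0)=0$,
the system $\eta=\hat\eta(\xi;x)$, $\xi=\hat\xi(\eta;y)$ has a holomorphic
solution, which is a critical point of (\ref{three}). Let $\phi$ be the critical
value. At $y''=0$ we have $\xi=y'$ and $\phi=\Theta$, and at $x''=0$ we have
$\phi=\bar\Theta$. By Theorem 1(a) the rank is therefore exactly $r$. Finally
$\phi_y=\bar\Theta_y(\eta;y)$ and $\eta_{x'}(0)=I$. So the level sets of
$(\eta,y)$ are tangent to $K_X$ and transversal to $X'$. The same argument
applies to $K_Y$.
\end{proof}

\section{Conditions for a two-term formula (part I)}

We now ask when (\ref{two}) is enough. This requires first integrals at singular
points of the foliation.

Let $\theta=(\theta_1,\dots,\theta_p)^T$ be holomorphic 1-forms which are
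independent outside codimension two. If a holomorphic form is generically a
combination of exterior products of the $\theta_i$, then its coefficients are
holomorphic, by Riemann's extension theorem. We call this \emph{division}. We
say that $\theta$ \emph{has first integrals} if $df=g\theta$ for a holomorphic
map $f$ to $\C^p$ and an invertible holomorphic matrix $g$. Three known results
will be used.
\begin{itemize}
\item[(A)] If $df_1\wedge\dots\wedge df_p$ vanishes only in codimension at least
two and $du\wedge df_1\wedge\dots\wedge df_p=0$, then the germ $u$ is a
holomorphic function of $f_1,\dots,f_p$ \cite{MT,Ma}.
\item[(B)] If $\theta$ as above has first integrals in formal power series, then
it has holomorphic ones \cite{Ma}.
\item[(C)] If $\Sigma$ is an analytic subset of codimension at least three in a
ball $U$, then $H^1(U\setminus\Sigma,\OO)=0$ \cite{Sc}.
\end{itemize}
Malgrange also obtains first integrals for a Frobenius system which is
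independent outside codimension three. This is of no help when $r=n-1$, since
$n-1$ forms in $dx_1,\dots,dx_n$ which become dependent do so in codimension at
most two. We need the following variant. Its proof is a cohomological form of
the Godbillon--Vey construction used in \cite{Ma}.

\begin{proposition}\label{glue}
If $\theta$ has first integrals near each point outside an analytic set $\Sigma$
of codimension at least three, then it has first integrals near $0$.
\end{proposition}

\begin{proof}
Let $U$ be a small ball with coordinates $z$. Cover $U\setminus\Sigma$ by open
sets $U_i$ on which $df_i=g_i\theta$. By (A), near each point of $U_i\cap U_j$
we have $f_j=\kappa_{ji}(f_i)$ for a unique germ $\kappa_{ji}$. These germs
satisfy $\kappa_{ji}'(f_i)g_i=g_j$ and $\kappa_{lj}\circ\kappa_{ji}=\kappa_{li}$.

We construct formal series in $t\in\C^p$, with coefficients holomorphic on $U_i$,
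$$F_i(z,t)=f_i(z)+g_i(z)t+O(t^2),\qquad\hbox{such that}\quad
F_j=\kappa_{ji}(F_i).$$
The last relation holds up to degree one. If it holds in degrees below $k$,
where $k\ge2$, write the term of degree $k$ in $F_j-\kappa_{ji}(F_i)$ as
$g_jc_{ij}$. The two identities for $\kappa$ give $c_{il}=c_{ij}+c_{jl}$. By
(C), applied to each coefficient, $c_{ij}=c_j-c_i$. Replacing $F_i$ by
$F_i-g_ic_i$ makes the relation hold in degree $k$. This completes the
induction.

The column of 1-forms
$$\Omega=(\pd_tF_i)^{-1}dF_i=dt+\theta+O(t)$$
does not depend on $i$. Its coefficients are holomorphic on $U\setminus\Sigma$,
and so extend to $U$. The Frobenius conditions
$d\Omega_k\wedge\Omega_1\wedge\dots\wedge\Omega_p=0$ hold on $U\setminus\Sigma$,
hence on $U$. Because of the term $dt$, the $\Omega_k$ are independent at
$z=t=0$. The formal Frobenius theorem gives $d\hat F=\hat G\,\Omega$ over
$\C[[z,t]]$, with $\hat G$ invertible. Putting $t=0$ gives formal first
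integrals of $\theta$, and (B) applies.
\end{proof}

\section{Conditions for a two-term formula (part II)}

Return to (\ref{hab}), and consider three conditions.
\begin{itemize}
\item[(i)] $a=\alpha_1\wedge\dots\wedge\alpha_r$ and
$b=\beta_1\wedge\dots\wedge\beta_r$, with holomorphic 1-forms $\alpha_i$ in $dx$
and $\beta_i$ in $dy$. By division we then have
$\omega=\sum H_{ij}\,\alpha_i\wedge\beta_j$ with $H$ holomorphic, and $\det H$
is a constant multiple of $h$.
\item[(ii)] The sets $\{a=0,\ hb=0\}$ and $\{b=0,\ ha=0\}$ have codimension at
least three.
\item[(iii)] $\rank H(0)\ge r-1$.
\end{itemize}
These are conditions on the matrix $M$ alone.

\begin{theorem}
Let $\phi$ have rank $r$. If {\rm (i)--(iii)} hold, then $\phi$ is represented
by a function (\ref{two}) with $\psi\in\C^r$, with a single-valued branch.

If $h(0)\ne0$, that is, if the rank of $M$ drops only in codimension at least
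two, then {\rm (i)} is necessary for such a representation, and its critical
point is nondegenerate. Thus when $h(0)\ne0$ and {\rm (ii)} holds, the
representation exists if and only if {\rm (i)} holds.
\end{theorem}

\begin{proof}
\emph{First integrals.} Put $\theta=(\alpha,\beta)$. These forms are independent
outside codimension two, and generically they span the annihilator of
$\ker\omega$. Where $a\ne0$ and $b\ne0$, they have first integrals by the
ordinary Frobenius theorem.

Consider next a point where $hb\ne0$. There $K_Y$ is an integrable subbundle.
Choose local coordinates $(x,\xi,y'')$ in which it is spanned by $\pd_{y''}$,
with $\xi=y'$ on a transversal slice $y''=y''_0$. The closed form $\omega$ is
annihilated by $\pd_{y''}$, so it is the pull-back of its restriction to the
slice:
$$\omega=\sum dq_i\wedge d\xi_i,\qquad q=\phi_{y'}(x,\xi,y''_0).$$
By (\ref{hab}), the product of all the $dq_i,d\xi_i$ is a unit times
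$a\wedge b$. By division, $(q,\xi)$ are first integrals of $\theta$. Points
where $ha\neq0$ are treated in the same way.

By (ii) the remaining points have codimension at least three. Proposition
\ref{glue} therefore gives a map $\mu$ to $\C^{2r}$ with $\mu(0)=0$,
$d\mu=g\theta$ and $g$ invertible.

\emph{Canonical coordinates.} By division,
$\omega=\sum_{i<j}c_{ij}\,d\mu_i\wedge d\mu_j$. From $d\omega=0$ we get
$dc_{ij}\wedge d\mu_1\wedge\dots\wedge d\mu_{2r}=0$. By (A),
$\omega=\mu^*\omega_0$ for a closed holomorphic form $\omega_0$ on $(\C^{2r},0)$.
By (iii), after constant linear changes of $\alpha,\beta,\mu$ we may assume
$g(0)=I$ and $H(0)=\mathrm{diag}(e_1,\dots,e_r)$, with $e_i=1$ for $i\ge2$.
Writing $\mu=(\mu',\mu'')$, we have
$$\omega_0(0)=\sum e_i\,d\mu'_i\wedge d(\mu'_i+\mu''_i).$$
Put $\psi_1=\mu'_1+\mu''_1$. Its level sets have dimension $2r-1$. On them
$\omega_0$ has rank $2r-2$ at the origin, and hence nearby. Darboux's theorem,
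with $\psi_1$ as a parameter, gives functions $\psi_i,\chi_i$, $i\ge2$, such
that $\omega_0-\sum_{i\ge2}d\chi_i\wedge d\psi_i$ vanishes on the level sets.
After a linear symplectic change, $d\psi_i(0)=d(\mu'_i+\mu''_i)$ modulo
$d\psi_1$. The difference just written equals $\gamma\wedge d\psi_1$, where
$\gamma$ is closed on the level sets. So it equals $d\chi_1\wedge d\psi_1$ for
some $\chi_1$. Pulling back by $\mu$, we obtain
$$\omega=\sum_{i=1}^r d\chi_i\wedge d\psi_i,\qquad d\psi=P\alpha+Q\beta,$$
with $P,Q$ invertible and $\psi(0)=0$.

\emph{The two functions.} The product of all the $dx_i$ and $d\psi_j$ is a unit
times $dx_1\wedge\dots\wedge dx_n\wedge b$. It vanishes only in codimension at
least two, and its product with any $d\phi_{x_i}$ or $d\chi_j$ is zero. By (A),
$\phi_x$ and $\chi$ are holomorphic functions of $(\psi,x)$. The form
$\phi_x\cdot dx+\chi\cdot d\psi$ has differential $-\omega+\omega=0$. As the map
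$(\psi,x)$ is generically a submersion, this form equals $d\Theta(\psi;x)$ for
some $\Theta$. In the same way
$\phi_y\cdot dy-\chi\cdot d\psi=d\bar\Theta(\psi;y)$. Along $\psi=\psi(x,y)$ we
now have $\Theta_\psi+\bar\Theta_\psi=0$ and, after adding a constant,
$\Theta+\bar\Theta=\phi$.

\emph{Necessity.} On a single-valued branch $\phi_x=\Theta_x(\psi;x)$ and
$W_{\psi\psi}\psi_x=-\Theta_{\psi x}$. Therefore
$M=-\psi_x^T\,W_{\psi\psi}\,\psi_y$. Taking $r\times r$ minors gives
\begin{equation}\label{nec}
d_x\psi_1\wedge\dots\wedge d_x\psi_r=u_1a,\qquad
d_y\psi_1\wedge\dots\wedge d_y\psi_r=u_2b,
\end{equation}
where $u_1,u_2\in\OO$ and $u_1u_2\det W_{\psi\psi}$ is a nonzero constant times
$h$. If $h(0)\ne0$, all three factors are units. This gives (i) and
nondegeneracy. In this case (iii) follows from (i).
\end{proof}

For $r=n-1$ we have $a=\iota_v(dx_1\wedge\dots\wedge dx_n)$, where the field
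$v=\sum v_i\pd_{x_i}$ spans $K_X$.

\begin{corollary}
Let $r=n-1$ and $h(0)\ne0$, and let $\{a=b=0\}$ have codimension at least three.
Then $\phi$ is a nondegenerate critical value of (\ref{two}) if and only if
either $v(0)\ne0$, or $\OO/(v_1,\dots,v_n)$ is Cohen--Macaulay of codimension
two.
\end{corollary}

\begin{proof}
The form $a$ is a product of 1-forms exactly when the module of relations among
the $v_i$ is free, that is, when $\OO/(v)$ has projective dimension at most two.
By the Auslander--Buchsbaum formula this is the stated condition. If
$a=\alpha_1\wedge\dots\wedge\alpha_r$, division of the columns of $M$ gives
$\omega=\sum\alpha_i\wedge\beta_i$. Since $h$ is a unit, $b$ is then a product
as well.
\end{proof}

\section{Solutions outside the two-term formula}

We begin with two polynomial solutions, which show that neither (i) nor (ii) can
be omitted from Theorem 2. Both have the form $\phi=y\cdot A(x)$, so that $M$ is
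the Jacobian matrix of $A$.

\subsection{The case $n=4$}

Let $A=(x_1x_3,\,x_1x_4,\,x_2x_3,\,x_2x_4)$. The rank is $3$ outside
$\{x_1=x_2=0\}\cup\{x_3=x_4=0\}$, so $h$ is a unit. Here
$v=(x_1,x_2,-x_3,-x_4)$ vanishes in codimension four, so (ii) holds. But the
maximal minors of a $3\times4$ matrix, if they have a common zero, vanish in
codimension at most two. Thus (i) fails, and (\ref{two}) has no single-valued
branch giving $\phi$.

Nor does (\ref{three}) with $r=3$. Otherwise (\ref{grad}) at $y=0$ would factor
$A$ through a map $\eta:\C^4\to\C^3$. This map would have rank three outside
codimension two, so $d\eta_1\wedge d\eta_2\wedge d\eta_3$ would be a unit times
$a$. Many-valued branches are therefore unavoidable in Theorem 1(b).

\subsection{The case $n=5$}

Let
$$A=(x_1,\ x_2,\ x_1x_4-x_2x_3,\ 2x_2x_5-x_1x_4^2,\
2x_1x_5-2x_1x_3x_4+x_2x_3^2).$$
All components are annihilated by $v=x_1(\pd_3+x_4\pd_5)+x_2\pd_4$. The
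components $A_1,A_2,A_3,A_5$ are independent where $x_1\ne0$, and
$A_1,A_2,A_3,A_4$ are independent where $x_2\ne0$. So $r=4$ and $h$ is a unit.
Moreover
$$a=\pm\,dx_1\wedge dx_2\wedge(dx_5-x_4dx_3)\wedge(x_2dx_3-x_1dx_4),$$
so (i) and (iii) hold, as in the proof of the Corollary.

Suppose (\ref{two}) had a single-valued branch. By (\ref{nec}) and division,
$v\psi_i=0$ and $dx_5-x_4dx_3$ is a holomorphic combination of the $d_x\psi_i$.
But $vf=0$ implies $(\pd_3+x_4\pd_5)f=\pd_4f=0$ on $\{x_1=x_2=0\}$. These two
fields are tangent to that set, and their commutator gives $\pd_5f=0$ there.
Hence $\pd_5\psi_i(0)=0$ for all $i$, a contradiction.

\section{The case of arbitrary $n\ge3$}

The next solution satisfies (i) and (ii), but has $H(0)=0$. For $n=3$ it shows
that the bound in (iii) cannot be lowered. It also excludes many-valued
branches, and so proves that the third term in (\ref{three}) is needed.

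\begin{theorem}
For every $n\ge3$ there is a solution $\phi$ of (\ref{MA}), of rank $n-1$, with
the following properties.

{\rm (a)} The function $\phi(z,\bar z)$ is real and plurisubharmonic.

{\rm (b)} It is regularly foliated at $0$, and so is given by (\ref{three}) with
a single-valued branch.

{\rm (c)} No function (\ref{two}) with at most $n-1$ parameters represents it.
\end{theorem}

\begin{proof}
Put $r=n-1\ge2$ and $\rho=(\eta,\xi)\in\C^r\times\C^r$.

\emph{The choice of $\Phi$.} We need a homogeneous sextic $\Phi(\eta,\xi)$ such
that:
\begin{itemize}
\item[(P1)] $\Phi_\eta(0,\xi)=0$ only for $\xi=0$, and $\Phi_\xi(\eta,0)=0$ only
for $\eta=0$;
\item[(P2)] the form $\Phi_\eta(\eta,S\eta)\cdot d\eta$ is not closed for any
invertible matrix $S$;
\item[(P3)] $\Phi(z,\bar z)$ is real, and strictly plurisubharmonic for $z\ne0$.
\end{itemize}
Condition (P1) is Zariski open, and holds for $\sum(\eta_i\xi_i^5+\xi_i\eta_i^5)$.
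For fixed $S$, consider the linear map
$\Phi\mapsto d(\Phi_\eta(\eta,S\eta)\cdot d\eta)$. If $q(\eta_i,\eta_j)$ is a
quintic and $i<j$, it sends $q\cdot(S^{-1}\xi)_i$ to
$q_{\eta_j}\,d\eta_i\wedge d\eta_j$. Its rank is therefore at least $5r(r-1)/2$,
which exceeds the number $r^2$ of entries of $S$. So (P2) fails only inside a
proper algebraic set of sextics. Finally, (P3) holds for all real sextics near
$|z|^6$, and these are Zariski dense. Hence $\Phi$ exists.

By (P1) the polynomial map $G=(\eta,\Phi_\eta)$ is finite, so
$D=\det\Phi_{\eta\xi}\not\equiv0$. Take a fibre of $G$ on which $\eta\ne0$ and
$D\ne0$. Its points have the same $\eta$, so the vectors $D(\rho)^2\rho$ are
distinct on it. For a generic linear form $\ell$, the function $k=D^2\ell$
separates the points of this fibre, and hence of a generic fibre. Thus
\begin{equation}\label{bir}
\rho\mapsto(\eta,\Phi_\eta,k)\quad\hbox{is finite and generically injective.}
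\end{equation}

\emph{The solution.} Put $\lambda=\Phi_\eta\cdot d\eta$, and define $V$ by
$\iota_Vd\lambda=dk$. Since $dk=D(2\ell\,dD+D\,d\ell)$, the field $V$ is
polynomial and vanishes at $0$. Its flow $f_s$ preserves $d\lambda$ and $k$. On
the space of $(\rho,s)$ set
$$x=(\eta\circ f_s,\ s),\qquad p=(\Phi_\eta\circ f_s,\ k).$$
The pull-back of $d\lambda$ under $(\rho,s)\mapsto f_s(\rho)$ is
$d\lambda+ds\wedge dk$. Hence
\begin{equation}\label{pdx}
d(p\cdot dx)=d\lambda .
\end{equation}
Make the same construction with $\eta$ and $\xi$ interchanged, starting from
$\tilde\lambda=\Phi_\xi\cdot d\xi$ and
$\tilde k(\eta,\xi)=\overline{k(\bar\xi,\bar\eta)}$. It gives functions
$y,\tilde p$ of $(\rho,t)$ with $d(\tilde p\cdot dy)=d\tilde\lambda=-d\lambda$.
The functions $(x,y)$ are coordinates near the origin of the space of
$(\rho,s,t)$. Define $\phi$ by
$$d\phi=p\cdot dx+\tilde p\cdot dy,\qquad \phi(0)=0 .$$
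Then $\omega=-d\lambda$, so $\phi$ has rank $r$. The kernels $K_X,K_Y$ are
spanned by $\pd_s,\pd_t$. This proves (b).

The construction is symmetric under
$(\eta,\xi,s,t)\mapsto(\bar\xi,\bar\eta,\bar t,\bar s)$, so
$u(z)=\phi(z,\bar z)$ is real. By (P3), its complex Hessian has rank exactly $r$
where $\rho\ne0$, that is, off the $z_n$-axis. That set is connected, so the
signature is constant on it. At $z_n=0$ we have $u=\Phi(z',\bar z')$, so the $r$
nonzero eigenvalues are positive. This proves (a).

\emph{Exclusion of (\ref{two}).} Suppose that $C$ is a branch of (\ref{two}) for
$\phi$. By (\ref{bir}), the map $\Gamma:(\rho,s)\mapsto(x,p)$ is finite and
generically injective. It is therefore the normalisation of a hypersurface germ
$Z\subset\C^{2n}$. On $C$ we have $(x,\Theta_x(\psi;x))=\Gamma(\rho,s)$, a map of
generic rank $2n-1$. So there are exactly $n-1$ parameters, and $(\psi,x)$ has
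full generic rank on $C$. Consequently any holomorphic identity in $(\psi,x)$
which holds on $C$ holds identically.

In particular $(\psi,x)\mapsto(x,\Theta_x)$ maps into $Z$, with generic rank
$\dim Z$. Its source is smooth, so it lifts to the normalisation. Thus there is
a holomorphic map $\hat\rho(\psi,x)=(\hat\eta,\hat\xi)$ with
$$\Gamma(\hat\rho,x_n)=(x,\Theta_x),\qquad \hat\rho(0,0)=0 .$$
By generic injectivity, $\hat\rho=\rho$ on $C$. At $x_n=0$ we have
$\hat\eta=x'$. Write $\hat\xi=\sigma(\psi,x')$ there. Then
\begin{equation}\label{closed}
\Phi_\eta(\eta,\sigma(\psi,\eta))=\Theta_{x'}(\psi;\eta,0).
\end{equation}

For fixed $\psi$, the form $p\cdot dx$ pulls back to the closed form
$\Theta_x\cdot dx$. By (\ref{pdx}), the map $x\mapsto\hat\rho(\psi,x)$ pulls
$d\lambda$ back to zero. Since $D\circ\hat\rho\not\equiv0$, and $d\lambda$ is
symplectic where $D\neq0$, this map has rank at most $r$. But
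$(\psi,\hat\eta,x_n)$ are local coordinates, so in these coordinates $\hat\xi$
does not depend on $x_n$. Hence $\hat\xi=\sigma(\psi,\hat\eta)$, and
$\xi=\sigma(\psi,\eta)$ on $C$.

The same argument applied to $\bar\Theta$ gives $\eta=\tilde\sigma(\psi,\xi)$ on
$C$. Since $(\psi,\eta)$ has full generic rank on $C$, we have
$\tilde\sigma(\psi,\sigma(\psi,\eta))=\eta$ identically. So
$\sigma(0,\eta)=S\eta+O(|\eta|^2)$ with $S$ invertible. By (\ref{closed}) the
form $\Phi_\eta(\eta,\sigma(0,\eta))\cdot d\eta$ is closed. Its part with
coefficients of degree five is $\Phi_\eta(\eta,S\eta)\cdot d\eta$, which must
then be closed too. This contradicts (P2) and proves (c).
\end{proof}

\section{Outlook}

Theorem 1 gives all local analytic solutions of (\ref{MA}) in implicit form,
with no assumption on the rank at the point considered. Theorem 3 answers the
question of completeness left open in \cite{FL}: for $n\ge3$ the two-term formula
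misses some solutions, even among plurisubharmonic ones with a nonsingular
foliation.

We have not obtained a necessary and sufficient condition for (\ref{two}) when
the rank drops on a hypersurface or when (ii) fails. Nor have we extended
Proposition \ref{data} to singular foliations. There every solution is
determined by its data, but we do not characterise the data whose critical value
is single-valued. Solutions which are not analytic lie outside our method, which
depends on analytic continuation along the leaves.

\begin{thebibliography}{99}

\bibitem{BK} E. Bedford and M. Kalka, Foliations and complex Monge--Amp\`ere
equations, \emph{Comm. Pure Appl. Math.} {\bf 30} (1977), 543--571.

\bibitem{Ca} E. Calabi, Isometric imbedding of complex manifolds, \emph{Ann. of
Math.} {\bf 58} (1953), 1--23.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{FL2} D. B. Fairlie and A. N. Leznov, The general solution of the complex
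Monge--Amp\`ere equation in two dimensional space, arXiv:solv-int/9909012.

\bibitem{FL} D. B. Fairlie and A. N. Leznov, The general solution of the complex
Monge--Amp\`ere equation in a space of arbitrary dimension,
arXiv:solv-int/9909014.

\bibitem{Ga} A. M. Gabrielov, Projections of semi-analytic sets, \emph{Funct.
Anal. Appl.} {\bf 2} (1968), 282--291.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{KP} M. Kalka and G. Patrizio, Monge--Amp\`ere foliations for degenerate
solutions, arXiv:0906.4796.

\bibitem{Ma} B. Malgrange, Frobenius avec singularit\'es. 2. Le cas
g\'en\'eral, \emph{Invent. Math.} {\bf 39} (1977), 67--89.

\bibitem{MV} C. E. Mart\'{\i}nez and A. Verjovsky, Bounded leaf volumes and
analytic quotients of singular holomorphic foliations, arXiv:2610.22920.

\bibitem{MT} R. Moussu and J.-C. Tougeron, Fonctions compos\'ees analytiques et
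diff\'erentiables, \emph{C. R. Acad. Sci. Paris S\'er. A} {\bf 282} (1976),
1237--1240.

\bibitem{Ri} J. Rib\'on, Completely integrable foliations: singular locus,
invariant curves and topological counterparts, arXiv:2501.04110.

\bibitem{Sc} G. Scheja, Riemannsche Hebbarkeitss\"atze f\"ur
Cohomologieklassen, \emph{Math. Ann.} {\bf 144} (1961), 345--360.

\bibitem{Se} S. Semmes, Complex Monge--Amp\`ere and symplectic manifolds,
\emph{Amer. J. Math.} {\bf 114} (1992), 495--550.

\bibitem{YY} Y. Yang and Z. You, Foliations and laminar currents for $C^2$
maximal plurisubharmonic functions, arXiv:2610.28262.

\end{thebibliography}

\end{document}
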